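\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem*{notation}{Notations}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\title{A Strong Classification of Real-Valued Self-Similar Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Self-similar Markov processes on the line have been classified in law. D\"oring proposed a strong classification, in which they are built without anticipation from a Brownian motion and a Poisson point process. We characterize the processes for which this is possible, no matter which stochastic differential equation is used.

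There is no obstruction before zero is hit, and afterwards a coupling criterion is necessary and sufficient. For recurrent extensions that leave zero continuously and do not jump over it, the criterion says that the distance in natural scale need not expand at the origin. If both signs occur, then outside a class of processes of bounded variation this holds precisely when $e^u\Pi_\pm(u,\infty)$ are non-increasing, $\Pi_\pm$ being the L\'evy measures. All recurrent processes constructed by D\"oring are strong. In contrast, some non-negative self-similar Markov processes cannot be realized in any Wiener--Poisson filtration.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{The Strong Classification Problem}
A Hunt process $(Z,P^z)$ on $\R$ or $[0,\infty)$ is called self-similar if, for all $c>0$ and all $z$, the process $(c^{-1}Z_{ct})_{t\ge0}$ under $P^z$ has law $P^{z/c}$. Other positive indices reduce to this one by taking signed powers. We write $T_0$ for the first hitting time of zero.

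\subsubsection{(I) Classification in Law}
Lamperti \cite{L} proved that, before $T_0$, a positive self-similar Markov process is the exponential of a possibly killed L\'evy process $\xi$ run at speed $1/Z$. On the line, by Chaumont, Pant\'i and Rivero \cite{CPR}, one needs a L\'evy process $\xi^\pm$ for each half-line, together with sign-changing jumps $z\mapsto uz$ at rate $|z|^{-1}V_\pm(du)$. Here $V_\pm$ are finite measures on $(-\infty,0)$. We denote the L\'evy measures by $\Pi_\pm$ and the Laplace exponents by $\Psi_\pm$.

If zero is not a trap, the closed zero set under $P^0$ is either $\{0\}$ or the range of a stable subordinator of some index $\theta\in(0,1)$. In the second case we say that $Z$ \emph{returns to zero}, and we write $L$ for its local time and $n$ for the corresponding excursion measure. Fitzsimmons \cite{F} and Rivero \cite[Theorem 2]{R} showed that a positive process has an extension that returns to zero with index $\theta$ and leaves zero continuously if and only if $\Psi(\theta)=0$, and that this extension is unique. For real-valued processes, entrance from zero was treated by Dereich, D\"oring and Kyprianou \cite{DDK}, and recurrent extensions by Pant\'i, Pardo and Rivero \cite{PPR}.

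\subsubsection{(II) Classification via Jump-Type SDEs}
D\"oring and Barczy \cite{DB} constructed the non-negative extensions with spectrally negative $\xi$ as pathwise unique strong solutions of a jump-type SDE; see also Li and Pu \cite{LP}. D\"oring \cite{D} calls such a result a \emph{strong classification}. He went on to the symmetric real-valued processes that leave zero continuously and satisfy
\[
\textbf{(A)}\qquad |Z_t|\le|Z_{t-}|\quad\text{for all }t>0.
\]
For those he obtained weak solutions and left the strong question open. One equation may fail to have a strong solution while another one, for the same process, has one. The question is therefore best asked about the process itself.

\begin{notation}
A \emph{noise} $W=(B,\cN)$ consists of a real Brownian motion and an independent Poisson point process on $(0,\infty)^2$ with Lebesgue intensity. Two processes $A,A'$ form a \emph{coupling} if, for every $t$, the path $A$ is conditionally independent of $A'_{[0,t]}$ given $A_{[0,t]}$, and vice versa. Thus all couplings are co-adapted: Markov processes keep their transition functions in the joint filtration. A coupling $(Z,Z')$ \emph{from $(x,y)$} has marginals $P^x$ and $P^y$. We fix a bounded complete metric $d$ for Skorokhod's topology. Positive constants $c,C$ may change from line to line.
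\end{notation}

\begin{definition}
The law of a c\`adl\`ag process is \emph{strong} if it is the law of a process $\Phi(W)$, adapted to a noise $W$, such that $(W,\Phi(W))$ is a coupling. We call $Z$ strong if every $P^z$ is strong.
\end{definition}

The coupling requirement says that $Z$ is Markov in the filtration of the noise. Pathwise unique solutions of Markovian SDEs have this property.

\begin{problem}
Determine which self-similar Markov processes are strong.
\end{problem}

\subsection{Main Results}
For $\eta>0$ put $\tau_0=T_0$ and $\tau_{k+1}=\inf\{t\ge\tau_k+\eta:Z_t=0\}$, where $T_0=0$ if $Z_0=0$. The intervals $[\tau_k,\tau_k+\eta)$ cover the zeros of $Z$, and we call them \emph{blind intervals}. A coupling $(Z,Z')$ is \emph{$\eta$-blind} if, for every $k$ and given $\tau_k<\infty$, the piece $(Z_{\tau_k+t})_{t\le\eta}$ is independent of $(Z_{[0,\tau_k]},Z'_{[0,\tau_k+\eta]})$.

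\begin{theorem}\label{T1}
Let $Z$ be any real-valued self-similar Markov process.

\textbf{(I)} The process absorbed at zero is strong.

\textbf{(II)} If zero is not a trap, then $Z$ is strong if and only if
\[
\inf\big\{E\,d(Z,Z'):\ \eta>0,\ (Z,Z')\text{ an $\eta$-blind coupling from }(0,0)\big\}=0.
\]
\end{theorem}

The proof of necessity also works for countably many Brownian motions and Poisson point processes, so a richer noise realizes no further process.

\begin{rem}
A process that leaves zero by jumps is never strong. The predictable set $\{t:Z_{t-}=0\}$ is Lebesgue-null and so contains no atom of $\cN$. Hence no martingale of the noise jumps on this set, whereas some resolvent martingale of $Z$ does.
\end{rem}

Our central result evaluates the criterion under the assumption
\[
\textbf{(B)}\qquad Z\text{ returns to zero, leaves zero continuously, and }V_+=V_-=0 .
\]
Then $n=n_++n_-$ according to the sign of the excursion. Up to a reflection, either $Z$ is non-negative under $P^0$, or both $n_\pm$ are non-zero, in which case we call $Z$ \emph{skew}. In what follows $\pm$ ranges over the signs that occur. The quantity
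\[
m_\pm:=n_\pm\big(|Z_t|^\theta\big)\in(0,\infty]
\]
does not depend on $t>0$. By \cite[Corollary 1]{R} it is finite if and only if $\int_1^\infty ue^{\theta u}\,\Pi_\pm(du)<\infty$. In that case the \emph{natural scale} is $s(\pm x):=\pm x^\theta/m_\pm$, $x\ge0$.

\begin{theorem}\label{T2}
Assume \textbf{(B)}. Then $Z$ is strong if and only if $m_\pm<\infty$ and there are couplings from $(0,\pm1)$ such that
\begin{align}\label{NE}
E\big|s(Z_\tau)-s(Z'_\tau)\big|\le|s(\pm1)|
\end{align}
for all bounded stopping times $\tau$ of the pair $(Z,Z')$.
\end{theorem}

In the skew case $s(Z)$ is a martingale, so \eqref{NE} says that the two copies never change order. This leads to an explicit test. Call a L\'evy process \emph{exceptional} if it is a compound Poisson process minus a possibly killed subordinator. Processes of unbounded variation, for instance, are never exceptional.

\begin{cor}\label{C}
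Assume \textbf{(B)} and consider the condition
\begin{align}\label{M}
u\mapsto e^u\,\Pi_\pm(u,\infty)\quad\text{is non-increasing on }(0,\infty).
\end{align}

\textbf{(I)} If \eqref{M} holds, then $Z$ is strong.

\textbf{(II)} If $Z$ is skew and neither $\xi^+$ nor $\xi^-$ is exceptional, then $Z$ is strong if and only if \eqref{M} holds.

\textbf{(III)} There are non-negative processes satisfying \textbf{(B)} that are not strong, even with compactly supported L\'evy measure.
\end{cor}

\begin{example}
Let both $\xi^\pm$ be a Brownian motion with drift plus upward jumps, arriving at a positive rate and exponentially distributed with parameter $\mu>\theta$. Choose the drift so that $\Psi_\pm(\theta)=0$. The skew extensions are strong for $\mu\ge1$ and are not strong for $\mu<1$, however rare the jumps are.
\end{example}

Finally we settle the question for the recurrent processes of \cite{D}, which may jump over zero.

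\begin{theorem}\label{T3}
Every symmetric real-valued self-similar Markov process that satisfies \textbf{(A)}, returns to zero and leaves zero continuously is strong.
\end{theorem}

\begin{rem}
The functionals $\Phi$ are obtained as limits; we do not claim pathwise uniqueness for the equation of \cite{D}. For the remaining processes that jump over zero, and for those that start at zero and never return, our answer is the criterion of Theorem \ref{T1}. We have not translated it into a condition on the characteristics.
\end{rem}

\subsection{Connection to Brownian Filtrations}
Tsirelson \cite{T} proved that Walsh's Brownian motion with three or more rays cannot be realized in a Brownian filtration; see also \cite{BEKSY}. With one or two rays it can. Corollary \ref{C} shows that, with jumps, obstructions already appear for two rays and even for one.

Several tools come from that theory. Comparing two close copies whose local times are mutually singular is Tsirelson's idea, and resampling the noise only near the zeros follows De Meyer's simplification \cite{DM}. Theorem \ref{T1} (II) is modelled on Vershik's criterion, in the forms given by \'Emery and Schachermayer \cite{ES} and by \'Emery \cite{E} for a single singular time. Lemma \ref{monge} is a Wiener--Poisson analogue of density results in \cite{E,BPS,CL}, proved here by Krylov's mollification method \cite{K}. The concave test function in Lemma \ref{clock} is in the tradition of Lindvall and Rogers \cite{LR}.

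The mechanism behind Theorem \ref{T2} is different from Tsirelson's. The copy nearer to zero runs faster and may be unable to avoid jumping past the other one. By scaling, this costs a fixed amount of distance per unit of local time. For the converse we show that a persistent discrepancy would produce the same amount of local time on every scale, which is impossible. This summation over scales takes the place of the divergent integral of Yamada and Watanabe.

\subsection*{Organization of the Article}
Section \ref{S1} turns approximations into strong realizations, and Section \ref{S2} proves Theorem \ref{T1}. The two directions of Theorem \ref{T2} occupy Sections \ref{S3} and \ref{S4}. Corollary \ref{C} and Theorem \ref{T3} are proved in Sections \ref{S5} and \ref{S6}.

\section{Proofs}

\subsection{From Couplings to Strong Realizations}\label{S1}
We use the following standard facts freely.
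\begin{itemize}
\item \emph{Concatenation.} A coupling of strong Markov processes, conditioned at a stopping time, is a coupling from the current position. Conversely it may be continued by any measurably chosen coupling.
\item \emph{Gluing.} If $(A,A')$ and $(A',A'')$ are couplings and $A,A''$ are made conditionally independent given $A'$, then each of the three processes forms a coupling with the other two.
\item \emph{Compactness.} If $T_0<\infty$ almost surely, then $z\mapsto P^z$ is weakly continuous by scaling. The couplings from a compact set of starting points then form a weakly compact set, because the resolvent martingales pass to the limit.
\item \emph{Lusin's theorem.} If $Y_k,Y_k'$ all have the same law on a separable metric space and their distance tends to zero in probability, then so does the distance between $f(Y_k)$ and $f(Y'_k)$, for every Borel map $f$ into a separable metric space.
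\end{itemize}

\begin{lemma}\label{monge}
Let $(W,W')$ be a coupling of two noises, $\varphi,\varphi'$ measurable path-valued maps, and $\eps>0$. There is an adapted map $\Theta$ such that $\Theta W$ is a noise in the filtration of $W$ and
\[
E\,d\big(\varphi(W),\varphi'(\Theta W)\big)\le E\,d\big(\varphi(W),\varphi'(W')\big)+\eps .
\]
\end{lemma}

\begin{proof}
Approximate $\varphi,\varphi'$ by finitely valued maps, and the indicators of their level sets by smooth cylinder functions. The errors are controlled by the marginals alone. We may therefore replace the cost by $f(Y_{t_1},\dots,Y_{t_m})$, where $f\in C_b^\infty$, the $t_j$ are rational, and
\[
Y=(B,N_1,\dots,N_k,B',N'_1,\dots,N'_k).
\]
Here $N_i,N'_i$ count the atoms with marks in disjoint bounded intervals $A_i$.

The characteristics of $Y$ are given by a predictable process $\gamma_t=(\rho_t,(\lambda_{ij}(t)))$, where $d\langle B,B'\rangle=\rho\,dt$ and $\lambda_{ij}$ is the rate of common jumps of $N_i$ and $N_j'$. It takes values in the compact convex set
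\[
|\rho|\le1,\qquad\lambda_{ij}\ge0,\qquad\textstyle\sum_j\lambda_{ij}\le|A_i|,\qquad\sum_i\lambda_{ij}\le|A_j| .
\]
Take a grid of mesh $\delta$ containing the $t_j$, and put $\hat Y_t=(Y_{t\wedge t_1},\dots,Y_{t\wedge t_m})$. If $\gamma$ is constant on the $l$-th grid interval, then $\hat Y$ moves there as a L\'evy process. Its generator $\cA^\gamma_l$ is affine in $\gamma$. Let $P_l^\gamma$ be its transition operator over that interval.

Starting from $f$, define backwards $v_l=\min P^\gamma_lv_{l+1}$, the minimum being over those $\gamma$ with $\rho=\pm1$. All $v_l$ share the bound and the Lipschitz constant of $f$. Let $w_l$ be $v_l$ mollified at width $\kappa$. Since $P_l^\gamma$ commutes with translations,
\[
w_l\le P_l^\gamma w_{l+1}\le w_{l+1}+\delta\cA_l^\gamma w_{l+1}+C_\kappa\delta^2 .
\]
The inequality between the outer terms is affine in $\gamma$, so it holds for all $\gamma$. It\^o's formula then gives $Ew_{l+1}(\hat Y_{(l+1)\delta})\ge Ew_l(\hat Y_{l\delta})-C_\kappa\delta^{3/2}$, and hence
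\[
v_0(0)\le Ef(Y_{t_1},\dots,Y_{t_m})+C\kappa+C_\kappa\delta^{1/2}.
\]

It remains to attain $v_0(0)$ by an adapted map. On each grid interval choose a minimizer $\gamma$ as a function of the current state. Multiply $dB$ by $\rho=\pm1$. Move the marks of $\cN$ by a Lebesgue-preserving interval exchange $\pi$ with $|A_i\cap\pi^{-1}A_j|=\lambda_{ij}$. The result is a noise in the filtration of $W$. Now choose $\kappa$ and then $\delta$ small.
\end{proof}

\begin{proposition}\label{closure}
Let $P$ be the law of a c\`adl\`ag process. Suppose that for every $\eps>0$ there are a coupling $(W,X)$ of a noise with $X\sim P$ and a measurable map $\varphi$ such that $E\,d(\varphi(W),X)\le\eps$. Then $P$ is strong.
\end{proposition}

\begin{proof}
Let $\varphi_k$ correspond to $\eps=2^{-k}$. Glue the $k$-th and the $(k+1)$-th coupling along $X$. Lemma \ref{monge} yields $\Theta_k$ with $E\,d(\varphi_k(W),\varphi_{k+1}(\Theta_kW))\le2^{1-k}$. Put $W_1=W$ and $W_{k+1}=\Theta_kW_k$. These are noises in the filtration of $W$, and $\varphi_k(W_k)$ converges almost surely to some $W$-measurable $X$.

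Glue a process $X^k\sim P$ to $W_k$ by the $k$-th coupling. Then $(W,X^k)$ is a coupling and $X^k\to X$ in probability. So $X\sim P$, and by Lusin's theorem the conditional independences pass to the limit. Thus $(W,X)$ is a coupling. In particular $X_{[0,t]}$ is a function of $W$ that is conditionally independent of $W$ given $W_{[0,t]}$. It is therefore a function of $W_{[0,t]}$.
\end{proof}

\subsection{The Coupling Criterion}\label{S2}
The jump coefficient of the SDEs in \cite{DB,D} is only $1/2$-H\"older in $L^2$, and upward jumps destroy its monotonicity. For a general L\'evy measure we therefore need a new argument even away from zero.

\begin{lemma}\label{clock}
Let $\cA$ generate a L\'evy process with bounded jumps. Let $a:\R\to(0,\infty)$ be Lipschitz and bounded away from $0$ and $\infty$. Then the process $X$ with generator $a(x)\cA$ and $X_0=0$ is strong.
\end{lemma}

\begin{proof}
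Let $\Pi$ be the L\'evy measure and $\sigma$ the Gaussian coefficient, and put
\[
v(r)=\int_{|u|\le r}u^2\,\Pi(du),\qquad\beta(r)=r+\int\big(u^2\wedge r|u|\big)\,\Pi(du).
\]
The function $\beta$ is increasing and concave, and $\beta(0+)=0$.

\textbf{Step 1):} Fix $r_0>0$. Let $Y$ start at $0$ and move with generator $b\cA$, where $b$ is the value of $a(Y)$ at the last update. An update is made whenever $Y$ has moved by more than $r_0$. As a concatenation of L\'evy processes, $Y$ is strong. By gluing and Proposition \ref{closure}, it suffices to couple $X$ with $Y$ so that $U=X-Y$ is small.

Use one Brownian motion for both processes, with coefficients $\sigma\sqrt a$ and $\sigma\sqrt b$, where $a=a(X)$. Make common jumps at rate $(a\wedge b)\Pi$, and let the faster process make its remaining jumps alone. Finally, for jumps of size $|u|\le r_0$, replace a fraction $\lambda(U)$ of the common jumps by independent ones. Here $\lambda$ is continuous and vanishes on $[-2r_0,2r_0]$. Between updates the characteristics are bounded and continuous, so such a pair exists \cite[Section IX.2]{JS}. It is a coupling, since both marginal martingale problems are well posed. Note that $|a-b|\le C(|U|+r_0)$.

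Let $g$ be even, convex and $C^2$, with $g(x)=|x|$ for $|x|\ge r_0$ and $g''\le C/r_0$. With $r=|x|\vee r_0$ we have
\[
g(x+u)-g(x)-ug'(x)\le C\big(r^{-1}u^2\wedge|u|\big).
\]
The independent small jumps act only where $g$ is linear. The Gaussian term vanishes unless $|U|\le r_0$, and is then at most $Cr_0$. So the drift of $g(U)$ is at most $C\beta(|U|\vee r_0)$.

If $\int|u|\,\Pi(du)<\infty$, then $\beta(r)\le Cr$. Take $\lambda=0$. Then $e^{-Ct}(g(U_t)+r_0)$ is a supermartingale, and letting $r_0\to0$ finishes this case.

\textbf{Step 2):} If $\int|u|\,\Pi(du)=\infty$, then
\begin{align}\label{liminf}
\liminf_{r\to0}\ \beta(r)\,\beta(\beta(r))/v(r)=0 .
\end{align}
Indeed, $H(r)=\beta(r)/r$ has derivative $-v(r)/r^2$ almost everywhere. If \eqref{liminf} failed, we would have $-(\log H)'(r)\le C\beta(\beta(r))/r$ near zero. As $\beta(\beta(r))\to0$, this gives $H(r)\le Cr^{-1/2}$, and hence $\beta(\beta(r))\le Cr^{1/4}$. Integrating the same inequality again shows that $H$ is bounded, which contradicts $\int|u|\,\Pi(du)=\infty$.

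\textbf{Step 3):} Fix $K>3$, put $r_1=K\beta(r_0)$, and let $\lambda=1$ outside $[-3r_0,3r_0]$. Consider $f=1-e^{-g/r_1}$. For $3r_0\le|x|\le r_1$ and $|u|\le r_0$,
\[
f(x+u)+f(x-u)-2f(x)\le-e^{-1}u^2/r_1^2 .
\]
By concavity of $y\mapsto1-e^{-y/r_1}$, the drift of $f(U)$ in this region is at most
\[
C\beta(r_1)/r_1-c\,v(r_0)/r_1^2 .
\]
Since $r_1\beta(r_1)\le K^2\beta(r_0)\beta(\beta(r_0))$, this is negative along a sequence $r_0\to0$, by \eqref{liminf}. For $|U|\le3r_0$ the drift is at most $C\beta(3r_0)/r_1\le C/K$. Also $f(0)\le1/K$. Optional stopping gives
\[
P\Big(\sup_{u\le t}|U_u|>r_1\Big)\le C(1+t)/K .
\]
Let $r_0\to0$ along the sequence, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (I)]
Start from $\pm1$. Remove from $\xi^\pm$ the killing and the jumps of absolute size larger than $1$. Apply Lemma \ref{clock} with $a(x)=e^{-x}$ on $[-1,1]$. The removed jumps and the sign changes have bounded rates, so they can be obtained by thinning an independent part of $\cN$. This realizes $Z$ up to and including the first such jump or the exit of $\log|Z|$ from $[-1,1]$, whichever comes first. Now restart with the shifted and rescaled noise. The restarting times increase to $T_0$, because $Z$ is c\`adl\`ag and, before $T_0$, locally bounded away from zero.
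\end{proof}

For later use we allow the first copy to start anywhere.

\begin{lemma}\label{blind}
Let $(Z,Z')$ be an $\eta$-blind coupling from $(x,0)$. Then, on an extension of the probability space, $Z$ is a measurable function of a noise $W$ such that $(W,Z')$ is a coupling.
\end{lemma}

\begin{proof}
Build a process with law $P^x$ from a noise as follows. Outside the blind intervals use Theorem \ref{T1} (I). On each blind interval obtain the whole piece of path as a fixed measurable function of the increments of the noise on that interval. This defines a joint law of $(Z,W)$. Given $Z$, sample $W$ from this law, independently of $Z'$.

Fix $t$. Let $[t_-,t_+)$ be the blind interval containing $t$, and put $t_-=t_+=t$ if there is none. By construction, $Z_{[0,t_-]}$ is a function of $W_{[0,t]}$, and the conditional law of $W_{[0,t]}$ given $Z$ depends only on $Z_{[0,t_+]}$. Blindness and the Markov property at $t_+$ give two further facts:
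\begin{itemize}
\item the conditional law of $Z'_{[0,t]}$ given $Z$ depends only on $Z_{[0,t_-]}$;
\item given $(Z_{[0,t_+]},Z'_{[0,t]})$, the process $Z'_{t+\cdot}$ has law $P^{Z'_t}$.
\end{itemize}
By the first, $Z'_{[0,t]}$ is conditionally independent of $W$ given $W_{[0,t]}$. By the second, $Z'$ is conditionally independent of $W_{[0,t]}$ given $Z'_{[0,t]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (II)]
If the infimum is zero, then $P^0$ is strong by Lemma \ref{blind} and Proposition \ref{closure}. Part (I) extends this to every $P^z$.

Conversely, let $Z=\Phi(W)$ start from zero. Obtain $W'$ from $W$ by substituting an independent noise on the blind intervals of $Z$, and put $Z'=\Phi(W')$. Both $W$ and $W'$ are noises in the joint filtration, so $(Z,Z')$ is a coupling. It is $\eta$-blind, because $Z'_{[0,\tau_k+\eta]}$ depends only on $W_{[0,\tau_k]}$ and on the substituted noise. The closed zero set of $Z$ is Lebesgue-null, so $W'\to W$ in probability as $\eta\to0$. Lusin's theorem gives $E\,d(Z,Z')\to0$.
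\end{proof}

\subsection{Necessity in Theorem \ref{T2}}\label{S3}
Assume \textbf{(B)}. By scaling and the Markov property,
\begin{align}\label{EL}
E^yL_t\le E^0L_t=Ct^\theta,\qquad\text{with strict inequality for }y\ne0,\ t>0 .
\end{align}
Suppose that $m_\pm<\infty$ and put $M=s(Z)$. As $\Psi_\pm(\theta)=0$, the function $|x|^\theta$ is invariant for the absorbed process. The compensation formula of excursion theory then shows, for the positive and negative parts of $M$, that
\begin{align}\label{mart}
M^\pm-L\quad\text{are martingales.}
\end{align}

If one of $m_\pm$ is infinite, let $T=\inf\{t:|Z_t|>1\}$ and define instead
\[
M_t=F(Z_{t\wedge T}),\qquad F(\pm x)=\pm\frac{P^{\pm x}(T<T_0)}{n_\pm(T<\infty)} .
\]
The function $F$ is bounded and non-decreasing, and vanishes only at zero. Apply the compensation formula to the first excursion that leaves $[-1,1]$. It gives \eqref{mart} again, with $L$ stopped at $T$. In the finite case we set $T=\infty$ and $F=s$. For a coupling we write $X=M-M'$.

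\begin{lemma}\label{gain}
Suppose that the condition of Theorem \ref{T2} fails. After a reflection if necessary, there are $c,K,y_0>0$ with $Ky_0\le1$ and the following property. For $0<y\le y_0$, every coupling from $(0,y)$ has a stopping time $\tau\in[cy,Ky]$, depending measurably on the coupling, such that
\[
E|X_\tau|\ge|X_0|+cy^\theta .
\]
\end{lemma}

\begin{proof}
First let $m_\pm<\infty$, and suppose that every coupling $Q$ from $(0,1)$ violates \eqref{NE}. By approximation, the violating stopping time may be taken to have finitely many positive values, with level sets that are $Q$-continuity sets. The violation then persists, with a margin, in a weak neighbourhood of $Q$. By compactness, finitely many stopping times serve all $Q$ with a common margin. The claim follows by scaling.

Now let $m_+=\infty$. Under the Esscher transform $P^\natural$ with parameter $\theta$, the process $\xi^+$ drifts to $+\infty$. For $0<y<1$ we have
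\[
F(y)=Cy^\theta E^\natural\big[e^{-\theta O_y}\big],
\]
where $O_y$ is the overshoot of $\xi^+$ over $\log(1/y)$. By renewal theory, as $y\to0$ these overshoots are either tight or tend to infinity in probability.

Tightness would give $F(y)\ge cy^\theta$ on $(0,1]$. By the Markov property under $n_+$ we have $n_+(F(Z_t);t<T)\le1$, so $n_+(Z_t^\theta;t<T)$ would be bounded. By scaling this quantity increases to $m_+$ as $t\to0$, a contradiction. Hence $F(y)=o(y^\theta)$. For any coupling from $(0,y)$, \eqref{mart} and scaling now give
\[
E|X_y|\ge EM_y^+-EM_y'^+\ge y^\theta\big(E^0L_1-E^1L_1-o(1)\big).
\]
In view of \eqref{EL} we may take $\tau=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, necessity]
Suppose that $Z$ is strong and that the condition fails. By Theorem \ref{T1} there is a sequence of blind couplings from $(0,0)$ with $E\,d(Z,Z')\to0$. Below, $o(1)$ refers to this sequence. The local times are stopped at $T$ and $T'$ respectively, and $\Lambda=L+L'$.

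\textbf{Step 1):} By Lusin's theorem and the equality of the marginals, $M_2^\pm-M_2'^\pm$ and $\sup_{t\le2}|L_t-L'_t|$ tend to zero in $L^1$. With \eqref{mart} and Doob's inequality this gives
\begin{align}\label{close}
\sup_{\tau\le2}E|X_\tau|\to0,\qquad\sup_{t\le2}|X_t|\to0\ \text{ in probability.}
\end{align}
All zeros of $Z$ lie in blind intervals. On such an interval the two copies are conditionally independent, each spends no time at zero, and each has an absolutely continuous expected local time. Therefore
\begin{align}\label{sing}
\int\1_{\{Z'_t=0\}}\,dL_t=\int\1_{\{Z_t=0\}}\,dL'_t=0 .
\end{align}

\textbf{Step 2):} Put
\[
\Lambda^+=\int_0^1\1_{\{M'_t>0\}}\,dL_t+\int_0^1\1_{\{M_t>0\}}\,dL'_t .
\]
We claim that $E\Lambda^+\ge EL_1-o(1)$. In the non-negative case even $\Lambda^+=\Lambda_1$, by \eqref{sing}.

In the skew case consider $Y=M^+-M'^+$, which is a martingale plus $L-L'$. By Tanaka's formula, $|Y|-\int H\,dY$ is increasing for every predictable subgradient $H$ of $|\cdot|$ at $Y_-$. Where $Y_-=0$, choose $H=1$ if $M_-=0$ and $H=-1$ otherwise. Using \eqref{sing},
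\[
\int_0^1H\,d(L-L')=\Lambda_1-2\Lambda^+ .
\]
Hence $2EL_1-2E\Lambda^+\le E|Y_1|=o(1)$, which is the claim.

\textbf{Step 3):} Let $A$ be the compensator of $|X|$. By \eqref{mart} and Tanaka's formula, $dA\ge0$ in the skew case and $dA\ge-d\Lambda$ in the non-negative case.

Fix $\delta>0$. Open a window at the first time before $1\wedge T\wedge T'$ at which one copy is at zero and the other is at some $y\in[\delta,y_0]$. Close it at the stopping time that Lemma \ref{gain} assigns to the conditional law of the future, and repeat. The number of windows is bounded. Let $I$ be their union, and let $\tau\le2$ be the maximum of $1$ and the last closing time.

Given its opening, a window contributes at least $cy^\theta$ to $A$ in expectation. By \eqref{EL} it contributes at most $Cy^\theta$ to $\Lambda$. So $EA(I)\ge c\,E\Lambda(I)$, with $c$ independent of $\delta$ and of the coupling.

By \eqref{close}, the part of $\Lambda^+$ collected while $|X|\ge F(y_0)$ has expectation $o(1)$. The rest of $\Lambda^+$ is collected inside $I$, up to an error that vanishes as $\delta\to0$. In the non-negative case this also shows that $E\Lambda([0,1]\setminus I)$ is negligible, since $\Lambda^+=\Lambda_1$. Letting $\delta\to0$, we obtain in both cases
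\[
o(1)\ge\limsup_{\delta\to0}E|X_\tau|=\limsup_{\delta\to0}EA_\tau\ge c\,E\Lambda^+-o(1)\ge c\,EL_1-o(1).
\]
This is a contradiction.
\end{proof}

\subsection{Sufficiency in Theorem \ref{T2}}\label{S4}
Assume \textbf{(B)} and $m_\pm<\infty$, and let $Q_\pm$ be couplings satisfying \eqref{NE}.

In the skew case we first modify them. Given $\kappa>0$, as soon as $ZZ'\le-\kappa$ let the copies move independently until one of them is at zero. Then continue with a rescaled $Q_\pm$, exchanging the roles of the copies if necessary, and repeat. The resulting couplings $Q^\kappa_\pm$ preserve the order, so they still satisfy \eqref{NE}. In the non-negative case put $Q_+^\kappa=Q_+$.

We now define a coupling, called the \emph{chain}, as a succession of steps. Each step begins with one copy at zero and the other at some point $y$. Draw $u$ uniformly from $[1,2]$, independently of the past.
\begin{itemize}
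\item If $|y|\le u$, make a \emph{short step}. The copies move independently for one unit of time, and then until one of them is at zero.
\item If $|y|>u$, make a \emph{long step}. Follow $Q_\pm^\kappa$, rescaled by $|y|$ and with $\kappa=\lceil|y|/u\rceil^{-2}$, until the copy that started at $y$ hits zero.
\end{itemize}
The steps do not accumulate, and the rule is symmetric in the two copies. Whenever $ZZ'\le-4$, the copies are conditionally independent until one of them hits zero. We always start the chain with a short step, from some $|y|\le2$.

\begin{lemma}\label{approx}
The law of the chain is a weak limit of $\eta$-blind couplings with the same starting point.
\end{lemma}

\begin{proof}
We alter the long steps that begin with $Z=0$. Take such a step and start the clock at its beginning. By Theorem \ref{T1} (I) and gluing, we may write $Z'_{\cdot\wedge T_0'}=\Phi(W)$, where $W$ is a noise coupled with $Z$. Obtain $W^\eta$ by substituting an independent noise on the blind intervals of $Z$. Let $Z'^\eta$ equal $\Phi(W^\eta)$ until it hits zero, and let it move independently of everything else afterwards. End the altered step at the first zero $\sigma_\eta\ge T'_0$ of $Z'^\eta$.

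As $\eta\to0$ we have $W^\eta\to W$ in probability. By Lusin's theorem, $\Phi(W^\eta)$ and its absorption time converge in probability to $\Phi(W)$ and $T'_0$. Since zero is regular, $\sigma_\eta\to T_0'$ from the right, and so $Z_{\sigma_\eta}\to Z_{T'_0}$. Thus the altered step converges in law to the original one, jointly with its duration and end point.

For almost every $u$, the type of a step and the value of $\kappa$ are locally constant in $y$. Moreover $P^y$ is obtained from $P^{\pm1}$ by rescaling up to $T_0$ and then appending $P^0$. So the convergence of steps of either type persists if their starting points converge. By induction over the steps, the altered chain converges in law to the chain.

During short steps, and on the blind intervals within altered steps, the copies move independently. A long step that begins with $Z\ne0$ contains no zero of $Z$ before its end. Blindness can therefore only fail if such a step begins inside a blind interval. In that event, let the copies be independent from then on. On bounded time intervals the probability of this event tends to zero. Indeed, in the limit $Z\neq0$ at the beginning of the step, and also $Z_-\ne0$, because $Z$ does not jump away from zero.
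\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, sufficiency]
Suppose that $Z$ is not strong. We consider the chain, with $X=s(Z)-s(Z')$.

\textbf{Step 1):} There is $\delta>0$ such that, for all $R\ge2$ and all starting points,
\begin{align}\label{disc}
P\Big(\sup_{t\le R}|X_t|>\delta R^\theta\Big)\ge\delta .
\end{align}
Suppose not. By symmetry we may assume that $Z'_0=0$. Rescaling would then give chains whose two copies are arbitrarily close, uniformly on arbitrarily long intervals and with probability arbitrarily close to one. Rescaling preserves blindness, with a different $\eta$. So Lemmas \ref{approx} and \ref{blind} and Proposition \ref{closure} would show that $Z$ is strong.

\textbf{Step 2):} For $a\in(0,1)$ define
\[
\Lambda^R(dt)=\1_{\{aR\le|Z'_t|\le R/a\}}\,dL_t+\1_{\{aR\le|Z_t|\le R/a\}}\,dL'_t .
\]
We claim that there is an $a$ such that, for all large $R$ and all starting points,
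\begin{align}\label{sep}
E\Lambda^R[0,R/a]\ge aR^\theta .
\end{align}
Rescale space and time by $R$. By \eqref{disc} and tightness of the marginals, with probability at least $\delta/2$ the pair reaches, by time $1$, a point $(x,y)$ with $|s(x)-s(y)|\ge\delta$ and $|x|,|y|\le C$. Restart the clock there. Let $S=T_0\wedge T'_0$, let $Y$ be the position at time $S$ of the other copy, and put $\phi(z)=E^ze^{-T_0}$. We show that
\begin{align}\label{phi}
E\big[e^{-S}(1-\phi(Y))\big]\ge c .
\end{align}

The left-hand side is at least $|\phi(x)-\phi(y)|$. The function $\phi$ is continuous, and strictly monotone on each closed half-line. By compactness, this proves \eqref{phi} if $xy>-4/R^2$ and $R$ is large.

Otherwise the copies are independent until $S$. The left-hand side then equals $E|e^{-T_0}-e^{-T_0'}|$ computed for independent copies. This is a continuous function of $(x,y)$, and it is positive because $T_0$ is not deterministic. (If $T_0=b|z|$ on a half-line, then the excursions there would have length $t+b|Z_t|$, which tends to $0$ with $t$.) So \eqref{phi} holds in this case too.

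By \eqref{phi} and tightness, with probability at least $c$ we have $S\le C$ and $c\le|Y|\le C$. Choose a fixed time so short that the copy started at $Y$ stays between $Y/2$ and $2Y$ with probability at least $3/4$. With probability at least $3/4$, the copy at zero gains a fixed positive amount of local time during that time. Both events occur with probability at least $1/2$, and \eqref{sep} follows.

\textbf{Step 3):} Let $N_t$ be the number of short steps begun by time $t$. We show that $EN_t=o(t^\theta)$. In its first unit of time, each short step adds at least $E^0L_1$ to $L+L'$ in expectation. So \eqref{EL} gives $EN_R\le CR^\theta$ for $R\ge1$.

Put $S_0=0$, and let $S_{j+1}$ be the first beginning of a short step at or after $S_j+R$. Let $\nu$ be the number of $j$ with $S_j\le t$. The chain restarts at each $S_j$, so
\[
EN_t\le CR^\theta E\nu .
\]
The intervals $[S_j,S_j+R/a]$ overlap at most $1+1/a$ times. By \eqref{sep},
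\[
aR^\theta E\nu\le(1+1/a)\,E\Lambda^R[0,t+R/a].
\]
Hence $EN_t\le CE\Lambda^R[0,2t]$ for $t\ge R/a$, with $C$ independent of $R$. Choose $J$ large values of $R$ for which the intervals $[aR,R/a]$ are disjoint. The corresponding measures $\Lambda^R$ sum to at most $dL+dL'$. Thus $J\,EN_t\le Ct^\theta$ for large $t$, and $J$ is arbitrary.

\textbf{Step 4):} Let $\tau\le t$ be a stopping time. By \eqref{NE}, a long step stopped at $\tau$ does not increase $E|X|$. In a short step no local time is collected after the first unit of time. So by \eqref{mart}, a short step stopped at $\tau$ increases $E|X|$ by at most a constant. Summing over the steps and using Fatou's lemma,
\[
E|X_\tau|\le C\,EN_t=o(t^\theta),
\]
uniformly in $\tau\le t$. Taking for $\tau$ the minimum of $t$ and the first time at which $|X|>\delta t^\theta$ contradicts \eqref{disc}.
\end{proof}

\subsection{Proof of Corollary \ref{C}}\label{S5}
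We argue on the positive half-line and drop the index $+$. Put $\bar\Pi(u)=\Pi(u,\infty)$. A coupling is called \emph{ordered} if $Z\le Z'$ at all times.

\begin{proof}[Proof of (I)]
Condition \eqref{M} gives $\bar\Pi(u)\le Ce^{-u}$ for $u\ge1$, and hence $m<\infty$. It suffices to find an ordered coupling from $(0,1)$. Indeed, let its copies coalesce when they meet; then \eqref{NE} follows from \eqref{mart}.

First let both copies be positive. Let $q$ be the two-sided quantile function of $\Pi$, where killing counts as a jump to $-\infty$. Drive both logarithms by the same Brownian motion and the same Poisson point process with marks $v\in\R$, a mark acting by $x\mapsto x+q(e^xv)$. Weak solutions exist by localization, as in Lemma \ref{clock}.

For $v>0$, the point $x$ jumps above $z>x$ if and only if $v<e^{-x}\bar\Pi(z-x)$. By \eqref{M} this threshold is non-decreasing in $x$. For $v<0$, the threshold for jumping below $z<x$ is $e^{-x}\Pi[-\infty,z-x)$, which is non-increasing in $x$. So the jumps preserve the order, and the copies cannot change order without meeting. Letting them coalesce when they meet gives an ordered coupling until the first zero. The same applies if both copies are negative.

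Now start from $(0,1)$ and fix $0<\kappa<\delta$. When a copy is at zero, let both move independently until this copy leaves $[-\kappa,\kappa]$. From then until the next zero, use the above coupling if the signs agree, and independent motions if not. At the first time both copies are in $[-\delta,\delta]$, move $Z'$ onto $Z$ and let them coalesce.

The order can be violated only if a copy jumps from $[-\kappa,\kappa]$ to the complement of $[-\delta,\delta]$. As there are no jumps from zero, on bounded time intervals this has vanishing probability as $\kappa\to0$. The forced move changes a resolvent martingale of $Z'$ by at most the oscillation of a continuous function on $[-\delta,\delta]$. So any weak limit, as $\kappa\to0$ and then $\delta\to0$, is an ordered coupling from $(0,1)$.
\end{proof}

\begin{proof}[Proof of (II)]
Let $Z$ be strong and skew. By Theorem \ref{T2} there is an ordered coupling from $(0,1)$. Let $\Gamma$ be the set of $\Delta\ge0$ for which there is an ordered coupling from $(e^{-\Delta},1)$. It contains $0$, and it is closed by compactness. By conditioning, scaling and right-continuity, every ordered coupling satisfies $\log(Z'_t/Z_t)\in\Gamma$ whenever $Z_t>0$. Applying this at small times to the coupling from $(0,1)$ shows that $\Gamma$ is unbounded.

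Suppose that $(\Delta_1,\Delta_2)$ is a component of $[0,\infty)\setminus\Gamma$. Take an ordered coupling from $(e^{-\Delta_2},1)$, and put $Y=\log Z+\Delta_2$ and $Y'=\log Z'$. Let $\tau$ be the first time at which $|Y|\vee|Y'|>(\Delta_2-\Delta_1)/3$. Then $Y\le Y'$ before $\tau$, and $P(\tau\le t)\le Ct$. For every non-decreasing $f\in C_b^2$ with values in $[0,1]$ it follows that
\[
Ef(Y'_{t\wedge\tau})-Ef(Y_{t\wedge\tau})\ge-Ct .
\]
Let $\cA$ be the generator of $\xi$. Dividing by $t$ and letting $t\to0$ gives $(1-e^{\Delta_2})\cA f(0)\ge-C$. So $\cA f(0)$ is bounded above, uniformly in $f$.

Functions $f$ that vanish on $(-\infty,0]$ show that $\Pi(0,\infty)<\infty$. Functions equal to $e^{\lambda x}/2$ on $(-\infty,0]$ show that $\xi$, with its upward jumps removed, has a Laplace exponent that is bounded above for $\lambda>0$. That process is then the negative of a subordinator. So $\xi$ is exceptional, contrary to the assumption.

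Thus $\Gamma=[0,\infty)$. For $0<x<y<z$, take an ordered coupling from $(x,y)$ and compare the initial rates of jumping above $z$. This gives
\[
x^{-1}\bar\Pi(\log(z/x))\le y^{-1}\bar\Pi(\log(z/y)),
\]
which is \eqref{M}.
\end{proof}

\begin{proof}[Proof of (III)]
Let $\xi$ be compound Poisson with rate $1$ and jumps $J$, where $\theta J$ is uniform on $[5,6]$. Kill it at rate $q=Ee^{\theta J}-1$, which does not depend on $\theta$. Then $\Psi(\theta)=0$, so there is a non-negative extension $Z$ satisfying \textbf{(B)}. Its excursions increase until they are killed. By scaling, their occupation measure under $n$ is $bx^{-\theta}dx$ for some $b>0$.

Let $T$ be the first passage time above $1$, and $k=n(T<\infty)$. Counting the jumps over the level $1$ gives
\[
k=\frac{bq}{\theta},\qquad m\ge n(Z_T^\theta;T<\infty)=b\,E[Je^{\theta J}]\ge5k .
\]
Under $P^0$, the variable $L_T$ is exponential with mean $1/k$, and
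\[
E^0T=\frac{b}{(1-\theta)k}=\frac{\theta}{(1-\theta)q}.
\]
Fix $t=1/(10q)$ and let $\theta\to0$. By \eqref{mart},
\[
E^0Z_t^\theta=mE^0L_t\ge5E^0[kL_T;T\le t]\longrightarrow5 .
\]
On the other hand $P^1(T_0\le t)\le qt$, so $E^1Z_t^\theta\le1+\frac1{10}E^0Z_t^\theta$. For small $\theta$ we get $E^0Z_t^\theta-E^1Z_t^\theta>1$. No coupling can then satisfy \eqref{NE}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S6}
Let $D(x,y)$ be the infimum of
\[
E\int_0^1|\arctan Z_t-\arctan Z'_t|\,dt
\]
over all couplings from $(x,y)$. By gluing, $D$ satisfies the triangle inequality. The following test does not require symmetry, \textbf{(A)} or \textbf{(B)}.

\begin{lemma}\label{hybrid}
If $Z$ returns to zero and $E^0D(0,Z_\eta)=o(\eta^\theta)$ as $\eta\to0$, then $Z$ is strong.
\end{lemma}

\begin{proof}
We define couplings $Q_k$ from $(0,0)$ that are blind on the first $k$ blind intervals. Under $Q_0$ the copies are equal. Under $Q_{k+1}$ they are independent on $[0,\eta]$. From time $\eta$ on, let a third copy $Z''$ equal $Z$ until $\tau_1$, and let $(Z,Z'')$ follow $Q_k$ afterwards. Glue $Z'$ to $Z''$ by a coupling that attains $D(Z_\eta,Z'_\eta)$ up to an error $\eta$. Blindness is inherited, because the past of $Z'$ depends on $(Z,Z'')$ only through $Z_\eta$ and the past of $Z''$.

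Let $c_k(t)$ be the cost of $Q_k$ on $[0,t]$, with $c_k(t)=0$ for $t\le0$. For $0<t\le1$,
\[
c_{k+1}(t)\le C\eta+2E^0D(0,Z_\eta)+E^0c_k(t-\tau_1).
\]
Iterating gives $c_k(1)\le o(\eta^\theta)\,E^0\#\{j:\tau_j\le1\}$. The last expectation is at most $E^0L_{1+\eta}/E^0L_\eta\le C\eta^{-\theta}$.

Take $k>1/\eta$, so that $\tau_k>1$, and let the copies be independent after $\tau_k$. These couplings are blind, and their cost on $[0,1]$ tends to zero with $\eta$. By scaling, the same can be achieved on any bounded interval. By Lusin's theorem the criterion of Theorem \ref{T1} is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By symmetry $V_+=V_-=:V$ and $\Psi_+=\Psi_-=:\Psi$. If $V=0$, Corollary \ref{C} (I) applies. So let $V\neq0$. The absolute value $R=|Z|$ is self-similar, with Laplace exponent
\[
\psi(\lambda)=\Psi(\lambda)+\int(|u|^\lambda-1)\,V(du),
\]
and $\psi(\theta)=0<\psi(\gamma)$ for $\gamma>\theta$. By \cite{D} it solves
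\begin{align}\label{SDE}
\begin{split}
R_t&=R_0+\psi(1)t+\sigma\int_0^t\sqrt{R_s}\,dB_s\\
&\quad+\int_0^t\int_0^{1/R_{s-}}\int_{[-1,1]}R_{s-}(|u|-1)\,\tilde\cN(ds,dr,du).
\end{split}
\end{align}
Here $\tilde\cN$ is a compensated Poisson measure. Its atoms with $u<0$, which we call \emph{flips}, have intensity $ds\,dr\,V(du)$ and produce the sign changes of $Z$. Pathwise uniqueness holds for \eqref{SDE} by \cite{DB}.

Gluing two copies along the noise of \eqref{SDE} gives the \emph{synchronous} coupling. Its jumps preserve the order of the absolute values. So $R_0\le R'_0$ implies that $R'-R$ is a non-negative martingale. When $R'$ hits zero, both copies are at zero and may coalesce. As $R$ has no upward jumps,
\[
P^r(T_0>t)\le n(T_0>t)/n(\sup R\ge r)=C(r/t)^\theta .
\]
Hence $D(0,r)\le\pi E^r(T_0\wedge1)\le Cr^\theta$. Define
\[
\Delta(x,y)=\limsup_{r\to0}r^{-\theta}D(rx,ry),\qquad\ell=\Delta(0,1)<\infty .
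\]
By Lemma \ref{hybrid} and dominated convergence, it suffices to show that $\ell=0$.

The pseudo-metric $\Delta$ is homogeneous of degree $\theta$ and invariant under $(x,y)\mapsto(-x,-y)$. In particular $\Delta(x,y)\le\ell(|x|^\theta+|y|^\theta)$. Concatenation gives $D(rx,ry)\le\pi rE\tau+ED(rZ_\tau,rZ'_\tau)$. Since $\theta<1$, Fatou's lemma yields
\begin{align}\label{sub}
\Delta(x,y)\le E\Delta(Z_\tau,Z'_\tau)
\end{align}
for every coupling from $(x,y)$ and every integrable stopping time $\tau$ with $Z_\tau,Z'_\tau$ bounded.

\textbf{Step 1):} We show that $\omega(\kappa):=\sup_{1-\kappa\le y\le1}\Delta(y,1)$ tends to zero with $\kappa$. Use the synchronous coupling from $(1,1+\kappa)$. Let $\tau$ be the first time at which $R\le\delta$ or $Z$ flips without $Z'$. Before $\tau$ the signs agree, so after scaling by $r$ this period costs at most $\kappa r$. Since $E(R'_\tau-R_\tau)\le\kappa$,
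\[
\Delta(1,1+\kappa)\le CE\big(R_\tau^\theta+R_\tau'^\theta\big)\le C\big(ER_\tau^\theta+\kappa^\theta\big).
\]
Flips of $Z$ alone occur at a rate proportional to $1/R-1/R'$. For fixed $\gamma\in(\theta,1)$ it follows that
\begin{align*}
ER_\tau^\theta&\le\delta^\theta+CE\int_0^\tau R_t^{\theta-1}\Big(1-\frac{R_t}{R'_t}\Big)dt\\
&\le\delta^\theta+C\delta^{\theta-\gamma}E\int_0^\tau\big(R_t^{\gamma-1}-R_t'^{\gamma-1}\big)\,dt .
\end{align*}
The non-negative process $R'^\gamma-R^\gamma$ starts below $\kappa$ and has drift $-\psi(\gamma)(R^{\gamma-1}-R'^{\gamma-1})$. So the last expectation is at most $\kappa/\psi(\gamma)$. Let $\kappa\to0$ and then $\delta\to0$.

\textbf{Step 2):} We show that $2\ell\le\Delta(1,-1)$. Use the synchronous coupling from $(0,1)$, and multiply $Z$ by an independent fair sign. Stop when $R'$ reaches $0$ or a level $A>1$. This time is integrable by \eqref{SDE}. The level $A$ is reached with probability $A^{-\theta}$, while $R'-R>\kappa A$ at that time with probability at most $1/(\kappa A)$. By \eqref{sub},
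\[
\ell\le\tfrac12\Delta(1,-1)+\omega(\kappa)+2\ell A^{\theta-1}/\kappa .
\]
Let $A\to\infty$ and then $\kappa\to0$.

\textbf{Step 3):} Suppose that $\ell>0$, and fix $\kappa$ with $\omega(\kappa)<\ell$. Start from $(1,-1)$. Let the copies move independently until the first flip, and synchronously afterwards. With positive probability this flip precedes all zeros. It leaves the copies with equal signs and with absolute values $x\le y$, say.

Delete all later flips from the noise. The absolute values then solve the equation corresponding to the exponent $\Psi\ge\psi$. The smaller one reaches a level $A$ before zero with probability at least $(x/A)^\theta$. The difference exceeds $\kappa A$ at that time with probability at most $(y-x)/(\kappa A)$, which is smaller when $A$ is large. Given these paths, there is a positive probability that no deleted flip would have acted before that time.

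So with positive probability the copies attain, before any zero, equal signs and a ratio in $[1-\kappa,1]$. Stop when this happens, at the first zero, at a large level, or at a large time, whichever comes first. Up to then $R^\theta+R'^\theta$ is a martingale with mean $2$. On the event just described we have $\Delta(Z,Z')<\ell(R^\theta+R'^\theta)$. Hence \eqref{sub} gives $\Delta(1,-1)<2\ell$, contradicting Step 2. Therefore $\ell=0$.
\end{proof}

\end{document}
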